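\documentclass{amsart}
\usepackage{amssymb}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}

\title[Kakeya conjecture and $\LL\SL_{d+1}(\Z)$]{Kakeya conjecture and
lattice von Neumann algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De la Salle proved that a form of the Kakeya conjecture holds in dimension $d$
if the non-commutative $L_p$ space of $\SL_{2d-1}(\Z)$ has the operator space
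approximation property for some $p\neq 2$. We give a short and self-contained
proof, for which $\SL_{d+1}(\Z)$ is enough.

The proof uses neither spheres nor the regularity theory of radial multipliers.
One matrix identity allows us to run Fefferman's argument directly along every
simple root of $\SL_{d+1}(\R)$, and the theorem follows by integrating along a
ray of diagonal matrices.
\end{abstract}

\maketitle

\section{Introduction}

The operator space approximation property (OAP) is the version of
Grothendieck's approximation property in which matrix coefficients are allowed.
Lafforgue and de la Salle \cite{LdlS} discovered that it fails for the
non-commutative $L_p$ space of the von Neumann algebra $\LL\SL_3(\Z)$ when
$|\frac1p-\frac12|>\frac14$. De Laat and de la Salle \cite{dLdlS} extended this
to $\SL_{2d-1}(\Z)$ and $|\frac1p-\frac12|>\frac1{2d}$. Much less is known when
$p$ is close to $2$. Lai and Liu \cite{LaiLiu} have recently shown that
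$\SL_3(\Z)$ has a related approximation property by Schur multipliers for
$\frac43\leq p\leq4$, but this does not decide the OAP.

In \cite{dlS}, de la Salle connected the problem with the geometry of tubes.
For $0<\delta<1$, a \emph{$\delta$-tube} $R\subset\R^d$ is an isometric copy of
$[0,1]\times\{\xi'\in\R^{d-1}\mid|\xi'|<\delta\}$, with a unit vector $v$
directing its axis. Put $\overline R=R+2v$ and
\[ f_d(\delta)=\inf\frac{|R_1\cup\dots\cup R_N|}{|R_1|+\dots+|R_N|}, \]
where the infimum runs over the finite families of $\delta$-tubes whose
translates $\overline R_j$ are pairwise disjoint. He considered the following
form of the Kakeya conjecture.

\begin{conj}\label{conj}
There is no $c>0$ such that $f_d(\delta)=O(\delta^{c})$ as $\delta\to0$.
\end{conj}

This is classical for $d=2$ and is due to Wang and Zahl \cite{WZ} for $d=3$. A
proof of the local smoothing conjecture, which implies the usual Kakeya
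conjecture, has since been announced in all dimensions \cite{OpenAI}. We use
none of these results.

The main theorem of \cite{dlS} (Theorem 1.3 there) states that
Conjecture~\ref{conj} holds in dimension $d$ if $L_p(\LL\SL_{2d-1}(\Z))$ has
the OAP for some $p\neq2$. In its precise form, the conclusion is that
$f_d(\delta)^{|\frac1p-\frac12|}\log|\log\delta|/\delta$ is not integrable at
$0$. Our purpose is to give a simpler proof. It also lowers the rank and
removes the iterated logarithm.

\begin{thm}\label{thm:main}
Let $d\geq2$, $n\geq d+1$ and $p\in[1,\infty]\setminus\{2\}$. Let $\Gamma$ be a
lattice in $\SL_n(\R)$, for example $\SL_n(\Z)$. If $L_p(\LL\Gamma)$ has the
OAP, then
\begin{equation}\label{eq:main}
\int_0^1 f_d(\delta)^{|\frac1p-\frac12|}\,\frac{d\delta}{\delta}=\infty .
\end{equation}
In particular, Conjecture~\ref{conj} holds in dimension $d$.
\end{thm}

Since $2d-1\geq d+1$, this contains both forms of de la Salle's theorem.
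Throughout the paper $d,n,p,\Gamma$ are as above, $q$ is the conjugate exponent
of $p$, and
\[ \theta=\Big|\frac1p-\frac12\Big|,\qquad G=\SL_{d+1}(\R)\subset\SL_n(\R). \]
Implicit constants depend only on $d$, $p$ and two bump functions that are
fixed in Section~\ref{sec:prelim}.

\subsection{Averages of Schur multipliers}
For a function $\psi$ on a group, let $\|\psi\|_M$ be the completely bounded
norm of the Schur multiplier with symbol $\psi(gh)$ on the Schatten class
$S_p$; see \eqref{eq:norm}. We use the following obstruction to the OAP. The
argument is known \cite{Vergara,ICM}, \cite[end of \S3]{dlS}, and we include it
for completeness.

\begin{prop}\label{prop:criterion}
Let $(\mu_m)_{m\geq1}$ be finite signed measures on $G$ with $\mu_m(G)=1$, and
let $(\varepsilon_m)$ be a summable sequence of positive numbers. Assume that
for every bounded Borel function $\psi$ on $G$,
\begin{itemize}
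\item $\lim_m\int\psi\,d\mu_m=0$ if $\psi$ vanishes at infinity,
\item $|\int\psi\,d\mu_{m+1}-\int\psi\,d\mu_m|\leq\varepsilon_m\|\psi\|_M$ for
all $m$.
\end{itemize}
Then $L_p(\LL\Gamma)$ does not have the OAP.
\end{prop}

The real task is to construct such measures.

\begin{thm}\label{thm:averages}
There are finite signed measures $(\mu_\delta)_{0<\delta<1}$ on $G$ with
$\mu_\delta(G)=1$ and the following property. For every bounded Borel function
$\psi$ on $G$, the function $\Phi(\delta)=\int\psi\,d\mu_\delta$ is $C^1$, tends
to $0$ as $\delta\to0$ if $\psi$ vanishes at infinity, and satisfies
\[ |\delta\,\Phi'(\delta)|\lesssim\big(f_d(\delta)^\theta+\delta\big)\|\psi\|_M. \]
\end{thm}

Theorem~\ref{thm:main} follows at once. Indeed, if the integral in
\eqref{eq:main} is finite, Proposition~\ref{prop:criterion} applies to the
measures $\mu_{2^{-m}}$, with $\varepsilon_m$ a constant multiple of
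$\int_{2^{-m-1}}^{2^{-m}}(f_d(\delta)^\theta+\delta)\frac{d\delta}\delta$. And
the integral is finite if $f_d(\delta)=O(\delta^c)$ with $c>0$.

\subsection{Comparison with earlier work}
The proof in \cite{dlS} goes through Lafforgue's rank $0$ reduction
\cite{Laf08,LdlS,dLdlS}. A path along the walls of the Weyl chamber reduces the
problem to a modulus of continuity for rotation invariant Schur multipliers on
the sphere. That modulus is obtained from a quantitative form of Fefferman's
ball multiplier argument \cite{Fef}. This requires distortion estimates for
stereographic projections, a nonlinear change of variables, a maximal function
and Littlewood--Paley theory.

We keep Fefferman's argument, and replace the other steps by two observations.
First, for each simple root of $G$ there are explicit matrices $P(x)$ and
$Q(u,t)$ whose product has one leading principal minor equal to
$\langle u,x\rangle-t$, and all the others equal to $1$. Deep inside the Weyl
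chamber, a smoothed multiplier sees only these minors. Its symbol is then a
function of $\langle u,x\rangle-t$ up to a small uniform error, and there is no
curvature to correct. Second, the oscillating integrals that Fefferman's
argument controls are exactly the derivatives of one smooth average, so no
pointwise regularity is needed. In exchange, we do not recover the results of
\cite{dlS} on radial Fourier and Schur multipliers.

Several ingredients are borrowed. Our test operators are those of
\cite[\S6]{dlS} with sharp cutoffs; they originate in
\cite{Fef,NR,CdlS,PST}. Incidences between points and hyperplanes were encoded
in matrix products in the non-archimedean arguments of \cite{Laf08,LdlS}, and
the point--line case is also central in \cite{LaiLiu}. Unipotent factors are
removed by conjugation, as in Mautner's lemma \cite{Mautner}. The average comes
from Calder\'on's reproducing formula, and induction from a lattice is as in
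\cite{Haagerup,LdlS}.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes the notation. Proposition~\ref{prop:criterion}
is proved in Section~\ref{sec:AP} and Theorem~\ref{thm:averages} in
Section~\ref{sec:root}. Section~\ref{sec:far} is not needed for
Theorem~\ref{thm:main}; it records that the same matrix identity improves the
range of exponents in \cite{dLdlS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Schur multipliers}
We write $\|T\|_t$ for the Schatten $t$-norm of an operator. Besides H\"older's
inequality, we need only the elementary bound
\begin{equation}\label{eq:2infty}
\|T\|_t\leq\|T\|_\infty^{1-2/t}\,\|T\|_2^{2/t}\qquad(2\leq t\leq\infty).
\end{equation}
For a function $\psi$ on a group, set
\begin{equation}\label{eq:norm}
\|\psi\|_M=\sup\Big|\sum_{i,j}\psi(g_ih_j)A_{ij}\overline{B_{ij}}\Big|.
\end{equation}
The supremum is over all finite families $(g_i)$, $(h_j)$ in the group, with
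repetitions allowed, and all scalar matrices with $\|A\|_p\leq1$ and
$\|B\|_q\leq1$. This norm dominates $\|\psi\|_\infty$ and is invariant under
left and right translations. It is unchanged when $p$ and $q$ are exchanged, as
one sees by replacing $(A,B)$ with $(\overline B,\overline A)$.

Matrices may be replaced by kernels (compare \cite[Theorem 1.19]{LdlS}).

\begin{lem}\label{lem:kernels}
Let $X,Y$ be compact metric spaces with finite Borel measures. Let
$g\colon X\to G$, $h\colon Y\to G$ and $\psi\colon G\to\C$ be continuous. If
$A,B\colon L_2(Y)\to L_2(X)$ have continuous kernels, then
\[ \Big|\iint\psi(g(x)h(y))A(x,y)\overline{B(x,y)}\,dx\,dy\Big|
\leq\|\psi\|_M\|A\|_p\|B\|_q. \]
\end{lem}
\begin{proof}
Partition $X$ and $Y$ into finitely many Borel sets $X_i$, $Y_j$ of small
diameter, discard the null ones, and pick $x_i\in X_i$, $y_j\in Y_j$. Let
$(A_{ij})$, $(B_{ij})$ be the compressions of $A$, $B$ to the orthonormal
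families of normalized indicator functions of these sets. Compression does not
increase Schatten norms. By uniform continuity,
$\sum\psi(g(x_i)h(y_j))A_{ij}\overline{B_{ij}}$ tends to the integral as the
diameters tend to $0$.
\end{proof}

Call $\psi\colon G\to\C$ \emph{normalized} if $\|\psi\|_M\leq1$ and
\begin{equation}\label{eq:lip}
|\psi(hgh')-\psi(g)|\leq\|h-1\|+\|h'-1\|\qquad(g,h,h'\in G).
\end{equation}
Fix a nonnegative $\chi\in C_c^\infty(G)$ of integral $1$. For $\psi$ bounded
and Borel, put
\[ \psi^\chi(g)=\iint_{G\times G}\psi(hgh')\chi(h)\chi(h')\,dh\,dh'. \]
Then $\|\psi^\chi\|_M\leq\|\psi\|_M$ by translation invariance. The left and
right translates of $\chi$ by $h$ differ from $\chi$ by $O(\|h-1\|)$ in
$L_1(G)$: this follows from smoothness for $h$ near $1$, and is trivial
otherwise. As $G$ is unimodular, it follows that
\begin{equation}\label{eq:smooth}
\psi^\chi\text{ is a normalized function multiplied by }O(\|\psi\|_M).
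\end{equation}

\subsection{Non-commutative $L_p$ spaces}
Let $\lambda$ be the left regular representation of $\Gamma$ and $\tau$ the
canonical trace on $\LL\Gamma$. A finite matrix $x$ with entries in
$L_p(\LL\Gamma)$ has the norm $\|x\|_p$ given by the trace $\tau\otimes\Tr$. We
use the same description of the OAP as \cite[\S3]{dlS} and \cite[\S3.1]{LdlS}:
there is a net of bounded finite rank maps $T_\alpha$ on $L_p(\LL\Gamma)$ such
that
\[ \lim_\alpha\sup_l\|(T_\alpha\otimes\id)x_l-x_l\|_p=0 \]
for every sequence $(x_l)$ of finite matrices with $\|x_l\|_p\to0$.

\subsection{Tubes and test functions}
Shrinking tubes around their axes shows that $\delta^{d-1}f_d(\delta)$ is
non-decreasing, so $f_d$ is measurable.

We use the Fourier transform
$\widehat F(z)=\int F(\xi)e^{-2\pi\ii\langle\xi,z\rangle}d\xi$. Fix a nonzero
$F\geq0$ in $C_c^\infty(\R^d)$, supported in $(0,1)\times\{|\xi'|<1\}$. Define
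two Schwartz functions on $\R$ by
\[ k_0(s)=e^{4\pi\ii s}\int_{\R^{d-1}}|\widehat F(s,\eta)|^2\,d\eta,
\qquad k(s)=k_0(s)+k_0(-s). \]
By Plancherel's formula,
$\widehat{k_0}(t)=\int F(\xi_1,\xi')F(\xi_1+t-2,\xi')\,d\xi$. This function is
nonnegative, nonzero and supported in $[1,3]$. Define $w$ by
\[ \widehat w(t)=\int_{|t|}^\infty\widehat{k_0}(t')\,\frac{dt'}{t'}. \]
Then $\widehat w$ is even, compactly supported and equal to a positive constant
near $0$. It is smooth and satisfies $-t\,\widehat w'(t)=\widehat k(t)$. So $w$
is a real Schwartz function and, after multiplying $F$ by a constant,
\begin{equation}\label{eq:w}
\int_\R w=1,\qquad w(s)+sw'(s)=k(s).
\end{equation}

\section{From averages to the failure of the approximation property}
\label{sec:AP}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
We first transfer the measures to $\Gamma$. Let $\sigma$ be a Borel section of
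$\SL_n(\R)\to\SL_n(\R)/\Gamma$ with image $\Omega$, and normalize the Haar
measure by $|\Omega|=1$. Let
$c(g,\omega)=\sigma(g\omega)^{-1}g\sigma(\omega)\in\Gamma$. For
$\varphi\in\ell_\infty(\Gamma)$ and $g\in G$, put
\[ \widetilde\varphi(g)=\int_{\SL_n(\R)/\Gamma}\varphi(c(g,\omega))\,d\omega
=\sum_{\gamma\in\Gamma}\varphi(\gamma)\,|g\Omega\cap\Omega\gamma|. \]
Since $d\omega$ is invariant,
$\widetilde\varphi(gh)=\int\varphi\big(c(g,\omega)c(h,h^{-1}\omega)\big)d\omega$,
and therefore $\|\widetilde\varphi\|_M\leq\|\varphi\|_M$. Each function
$g\mapsto|g\Omega\cap\Omega\gamma|$ is a coefficient of the regular
representation of $\SL_n(\R)$, so it vanishes at infinity. Hence so does
$\widetilde\varphi$ when $\varphi\in c_0(\Gamma)$. The elements
$\nu_m\in\ell_1(\Gamma)$ defined by
$\nu_m(\gamma)=\int|g\Omega\cap\Omega\gamma|\,d\mu_m(g)$ thus satisfy
\begin{gather}
\langle\nu_m,1\rangle=1,\qquad
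\lim_m\langle\nu_m,\varphi\rangle=0\quad(\varphi\in c_0(\Gamma)),
\label{eq:nu1}\\
|\langle\nu_{m+1}-\nu_m,\varphi\rangle|\leq\varepsilon_m\|\varphi\|_M
\quad(\varphi\in\ell_\infty(\Gamma)).\label{eq:nu2}
\end{gather}

Let $\cE\subset\ell_1(\Gamma)$ be the set of all
$\sum_{i,j}A_{ij}\overline{B_{ij}}\,1_{\{g_ih_j\}}$ with data as in
\eqref{eq:norm}, so that
$\|\varphi\|_M=\sup_{e\in\cE}|\langle e,\varphi\rangle|$. It contains the Dirac
masses. It is absolutely convex, as one sees from the matrices
$t^{1/p}A\oplus(1-t)^{1/p}A'$ and $t^{1/q}B\oplus(1-t)^{1/q}B'$. By
\eqref{eq:nu2} and the Hahn--Banach theorem, $\nu_{m+1}-\nu_m$ lies in the norm
closure of $\varepsilon_m\cE$. It is therefore an element of $\varepsilon_m\cE$
plus a remainder of $\ell_1$ norm at most $\varepsilon_m$. Expanding $\nu_1$
and all the remainders in Dirac masses, we obtain $e_l\in\cE$ and $c_l\geq0$
with $\sum_lc_l<\infty$ such that
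\begin{equation}\label{eq:dom}
\sup_m|\langle\nu_m,\varphi\rangle|\leq\sum_lc_l|\langle e_l,\varphi\rangle|
\qquad(\varphi\in\ell_\infty(\Gamma)).
\end{equation}

Choose $t_l>0$ with $t_l\to0$ and $C:=\sum_lc_l/t_l<\infty$. Using the data
that define $e_l$, set
\[ x_l=t_l\big(A_{ij}\lambda(g_ih_j)\big)_{i,j},\qquad
y_l=\big(B_{ij}\lambda(g_ih_j)\big)_{i,j}. \]
These are $t_lA$ and $B$ multiplied on both sides by diagonal unitaries, so
$\|x_l\|_p\leq t_l$ and $\|y_l\|_q\leq1$. For a bounded map $T$ on
$L_p(\LL\Gamma)$, let
$\varphi_T(\gamma)=\tau(\lambda(\gamma)^*T(\lambda(\gamma)))$. Then
\[ t_l\langle e_l,\varphi_T-1\rangle
=(\tau\otimes\Tr)\big(y_l^*((T\otimes\id)x_l-x_l)\big), \]
and \eqref{eq:dom} and H\"older's inequality give
\[ \sup_m|\langle\nu_m,\varphi_T-1\rangle|
\leq C\sup_l\|(T\otimes\id)x_l-x_l\|_p. \]
If $T$ has finite rank, then $\varphi_T\in c_0(\Gamma)$, because the Fourier
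coefficients of any element of $L_p(\LL\Gamma)\subset L_1(\LL\Gamma)$ vanish at
infinity. By \eqref{eq:nu1}, the left-hand side is then at least $1$. Since
$\|x_l\|_p\to0$, the OAP fails.
\end{proof}

\section{Schur multipliers along the simple roots}\label{sec:root}

From now on we assume $p<2$, which changes neither $\|\cdot\|_M$ nor $\theta$.
For $1\leq r\leq d$ and $s\in\R^*$, let $D_r(s)\in G$ be the diagonal matrix
with entries $s$ and $1/s$ in positions $r$ and $r+1$, and $1$ elsewhere. Call
a diagonal matrix $a\in G$ \emph{$\delta$-regular} if its entries satisfy
$|a_{i+1}|\leq\delta^4|a_i|$ for $1\leq i\leq d$. Theorem~\ref{thm:averages}
rests on a one-dimensional estimate.

\begin{lem}\label{lem:root}
Let $\psi$ be normalized, $0<\delta<1$ and $1\leq r\leq d$. If $a$ and $b$ are
$\delta$-regular, then
\[ \Big|\int_\R\psi(aD_r(s)b)\,k(s)\,ds\Big|\lesssim f_d(\delta)^\theta+\delta. \]
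\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:averages} assuming Lemma~\ref{lem:root}]
For $s\in(\R^*)^d$, write $D(s)=D_1(s_1)\cdots D_d(s_d)$. With the convention
$s_0=s_{d+1}=1$, the ratio of its $(i+1)$-th entry to its $i$-th entry is
$s_{i-1}s_{i+1}/s_i^2$. Let $\kappa_r=4r(d+1-r)$ and
$a_\delta=D(\delta^{-\kappa_1},\dots,\delta^{-\kappa_d})$. For $a_\delta$ all
these ratios equal $\delta^8$. Define $\mu_\delta$ by
\[ \Phi(\delta)=\int\psi\,d\mu_\delta
=\int_{\R^d}\psi^\chi\big(a_\delta D(s)a_\delta\big)\prod_{i=1}^dw(s_i)\,ds. \]
It has mass $1$ by \eqref{eq:w}. If $\psi$ vanishes at infinity, so does
$\psi^\chi$, and $\Phi(\delta)\to0$ by dominated convergence.

Rescaling the variables gives
$\Phi(\delta)=\int\psi^\chi(D(s))\prod_i\delta^{2\kappa_i}
w(\delta^{2\kappa_i}s_i)\,ds$, which is $C^1$ in $\delta$. Differentiate, use
\eqref{eq:w} and scale back:
\[ \delta\,\Phi'(\delta)=\sum_{r=1}^d2\kappa_r\int_{\R^d}
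\psi^\chi\big(a_\delta D(s)a_\delta\big)\,k(s_r)\prod_{i\neq r}w(s_i)\,ds. \]
Consider the $r$-th integral. The region where $|s_i|\notin[\delta,1/\delta]$
for some $i\neq r$ contributes $O(\delta\|\psi\|_\infty)$. Outside this region,
both $a=a_\delta$ and $b=a_\delta\prod_{i\neq r}D_i(s_i)$ are $\delta$-regular.
By \eqref{eq:smooth} and Lemma~\ref{lem:root}, the integral in $s_r$ is then
$O((f_d(\delta)^\theta+\delta)\|\psi\|_M)$. Since $w$ is integrable, the
theorem follows.
\end{proof}

\subsection{A matrix identity}
Fix $r$, and write column vectors of $\R^d$ as
$x=(x_-,x_r,x_+)\in\R^{r-1}\times\R\times\R^{d-r}$. For $x,u\in\R^d$ with
$u_r\neq0$ and $t\in\R$, define two elements of $G$, in blocks of sizes
$r-1,1,1,d-r$ (the first or last block may be empty):
\[ P(x)=\begin{pmatrix}
I&x_-&0&0\\ 0&x_r&1&x_+^T\\ 0&-1&0&0\\ 0&0&0&I\end{pmatrix},\qquad
Q(u,t)=\begin{pmatrix}
I&0&0&0\\ 0&u_r&0&0\\ -u_-^T/u_r&-t&1/u_r&0\\ 0&u_+&0&I\end{pmatrix}. \]

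\begin{lem}\label{lem:identity}
Let $\psi,a,b$ be as in Lemma~\ref{lem:root}, and put $s=\langle u,x\rangle-t$.
If $|u|\leq d$, $|u_r|\geq1/d$, $|x|\leq3d\,\delta^{-2}$ and $|s|\geq\delta$,
then
\[ \psi\big(aP(x)Q(u,t)b\big)=\psi\big(aD_r(s)b\big)+O(\delta). \]
\end{lem}
\begin{proof}
Multiplying out shows that
\[ P(x)Q(u,t)=\begin{pmatrix}
I&u_rx_-&0&0\\
-u_-^T/u_r&s-\langle u_-,x_-\rangle&1/u_r&x_+^T\\
0&-u_r&0&0\\
0&u_+&0&I\end{pmatrix}=L\,D_r(s)\,U, \]
where
\[ L=\begin{pmatrix}
I&0&0&0\\ -u_-^T/u_r&1&0&0\\ 0&-u_r/s&1&0\\ 0&u_+/s&-u_+/u_r&I\end{pmatrix},
\qquad
U=\begin{pmatrix}
I&u_rx_-&0&0\\ 0&1&1/(su_r)&x_+^T/s\\ 0&0&1&u_rx_+^T\\ 0&0&0&I\end{pmatrix}. \]
Therefore
\[ aP(x)Q(u,t)b=(aLa^{-1})\cdot aD_r(s)b\cdot(b^{-1}Ub). \]
All entries of $L$ and $U$ are $O(\delta^{-3})$. The two conjugations multiply
each off-diagonal entry by a factor of modulus at most $\delta^4$. So
$aLa^{-1}$ and $b^{-1}Ub$ are $1+O(\delta)$, and \eqref{eq:lip} applies.
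\end{proof}

\subsection{Proof of Lemma~\ref{lem:root}}
It is enough to bound
\[ J=\int_\R\psi(aD_r(s)b)\,k_0(s)\,ds, \]
since replacing $b$ by $D_r(-1)b$ then gives the same bound for $k_0(-s)$.

Take $\delta$-tubes $R_1,\dots,R_N$ with directions $v_j$ and pairwise disjoint
translates $\overline R_j$. Put $E=\bigcup_jR_j$ and
$\varepsilon=|E|/\sum_j|R_j|$. We shall prove that
$|J|\lesssim\varepsilon^\theta+\delta$, and the lemma follows by taking the
infimum over all families. Each $v_j$ has a coordinate of modulus at least
$1/d$, and the same coordinate works for at least $N/d$ of the tubes. Keep only
these tubes, which multiplies $\varepsilon$ by at most $d$. After permuting the
coordinates, we may assume that the $r$-th coordinate of every $v_j$ has
modulus at least $1/d$.

Let $F_j$ be the function $F(\xi_1,\xi'/\delta)$ transported to $R_j$ by an
isometry taking the first basis direction to $v_j$. Let $K_j=F_j(\cdot-2v_j)$,
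which is supported in $\overline R_j$. Let $X$ and $Y$ be the closed balls of
$\R^d$ centered at $0$ with radii $2\delta^{-2}$ and $\delta^{-2}$. Define
$A,B\colon L_2(Y\times\{1,\dots,N\})\to L_2(X)$ by the kernels
\[ A(x,(y,j))=\widehat{F_j}(x-y),\qquad B(x,(y,j))=\widehat{K_j}(x-y), \]
and set $V=N\delta^{d-1}|Y|$. We claim that
\begin{equation}\label{eq:AB}
\|A\|_p\|B\|_q\lesssim\varepsilon^\theta V
\end{equation}
and that
\begin{multline}\label{eq:pairing}
\sum_j\int_Y\int_X\psi\big(aP(x)Q(v_j,\langle v_j,y\rangle)b\big)\,
\big(\widehat{F_j}\,\overline{\widehat{K_j}}\big)(x-y)\,dx\,dy\\
=V\big(J+O(\delta)\big).
\end{multline}
By Lemma~\ref{lem:kernels}, the left-hand side of \eqref{eq:pairing} has
modulus at most $\|A\|_p\|B\|_q$. So the two claims give
$|J|\lesssim\varepsilon^\theta+\delta$, as required.

\begin{proof}[Proof of \eqref{eq:AB}]
For $f$ bounded with compact support, let $C_f$ be the operator on $L_2(\R^d)$
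with kernel $\widehat f(x-y)$. The Fourier transform conjugates it to
multiplication by $f$. For every measurable set $Z$ of finite measure,
Plancherel's formula gives
$\|1_ZC_f\|_2^2=\|C_f1_Y\|_2^2\,|Z|/|Y|=|Z|\,\|f\|_{L_2}^2$.

The operator $B$ is the row $(1_XC_{K_j}1_Y)_j$, so $\|B\|_2^2\lesssim V$. As
the $K_j$ have disjoint supports,
$\|B\|_\infty^2\leq\|\sum_jK_j^2\|_{L_\infty}\lesssim1$. By \eqref{eq:2infty},
$\|B\|_q\lesssim V^{1/q}$.

As the $F_j$ are supported in $E$, the operator $A$ is the product of
$S=1_XC_{1_E}$ and the row $A'=(C_{F_j}1_Y)_j$. We have
$\|A'\|_2^2\lesssim V$, $\|S\|_\infty\leq1$ and
$\|S\|_2^2=|X||E|\lesssim\varepsilon V$. Since $\frac1p=\theta+\frac12$,
H\"older's inequality and \eqref{eq:2infty} give
\[ \|A\|_p\leq\|S\|_{1/\theta}\|A'\|_2\lesssim(\varepsilon V)^\theta V^{1/2}
=\varepsilon^\theta V^{1/p}.\qedhere \]
\end{proof}

\begin{proof}[Proof of \eqref{eq:pairing}]
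Fix $j$ and $y\in Y$. In the orthonormal frame used to define $F_j$, write
$x-y=(s,\eta/\delta)$, so that $s=\langle v_j,x\rangle-\langle v_j,y\rangle$.
Then $|\widehat{F_j}(x-y)|=\delta^{d-1}|\widehat F(s,\eta)|$ and
$\widehat{K_j}(x-y)=e^{-4\pi\ii s}\widehat{F_j}(x-y)$. Hence
\[ \big(\widehat{F_j}\,\overline{\widehat{K_j}}\big)(x-y)\,dx
=\delta^{d-1}e^{4\pi\ii s}|\widehat F(s,\eta)|^2\,ds\,d\eta. \]
On the set $W=\{(s,\eta)\mid|s|\geq\delta,\ |(s,\eta)|\leq1/\delta\}$ we have
$|x-y|\leq\delta^{-2}$. So $x\in X$ there, and Lemma~\ref{lem:identity}
replaces the value of $\psi$ by $\psi(aD_r(s)b)+O(\delta)$. The integral of
$|\widehat F|^2$ outside $W$ is $O(\delta)$, because $\widehat F$ is a Schwartz
function. As $|\psi|\leq1$, the integral over $X$ equals
\[ \delta^{d-1}\Big(\iint_{\R\times\R^{d-1}}\psi(aD_r(s)b)\,e^{4\pi\ii s}
|\widehat F(s,\eta)|^2\,ds\,d\eta+O(\delta)\Big)
=\delta^{d-1}\big(J+O(\delta)\big). \]
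This is uniform in $y$ and $j$. Integrating over $y$ and summing over $j$ gives
\eqref{eq:pairing}.
\end{proof}

The proofs of Lemma~\ref{lem:root} and Theorems~\ref{thm:averages}
and~\ref{thm:main} are now complete.

\section{A consequence for exponents far from $2$}\label{sec:far}

With other test operators, Lemma~\ref{lem:identity} gives an unconditional
result. It was proved in \cite{dLdlS} for $n\geq2d-1$.

\begin{prop}
If $\Gamma$ is a lattice in $\SL_n(\R)$ with $n\geq d+1$, and
$|\frac1p-\frac12|>\frac1{2d}$, then $L_p(\LL\Gamma)$ does not have the OAP.
\end{prop}
\begin{proof}
We prove Lemma~\ref{lem:root} with $\delta^{2d\theta-1}$ in place of
$f_d(\delta)^\theta$. Theorem~\ref{thm:averages} then holds with the same
change, and Proposition~\ref{prop:criterion} applies because $2d\theta>1$.

Put $\rho=\delta^{-2}$ and consider, with their Lebesgue measures,
\begin{align*}
X&=\{x\in\R^d\mid|x_r|\leq(d+1)\rho,\ |x_i|\leq\rho\text{ for }i\neq r\},\\
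Y&=\{(u,t)\mid u_r=1,\ |u_i|\leq1\text{ for }i\neq r,\ |t|\leq\rho\}.
\end{align*}
Let $A$ have kernel $1$ and let $B$ have the real kernel
$k(\langle u,x\rangle-t)$. As $A$ has rank one,
$\|A\|_p\lesssim\rho^{(d+1)/2}$. Integrating first in $x_r$ gives
$\|B\|_2^2\lesssim\rho^d$. To bound $\|B\|_\infty$, drop the cutoffs, take the
Fourier transform in $x_r$ and $t$, and apply Plancherel's formula in the other
$d-1$ variables. This gives
$\|B\|_\infty\leq\sup_{\zeta}|\widehat k(\zeta)|\,|\zeta|^{-(d-1)/2}\lesssim1$.
Thus $\|B\|_q\lesssim\rho^{d/q}$.

When only $x_r$ varies, $s=\langle u,x\rangle-t$ covers $[-\rho,\rho]$. By
Lemma~\ref{lem:identity}, the integral of
$\psi(aP(x)Q(u,t)b)\,k(\langle u,x\rangle-t)$ over $X\times Y$ is therefore
\[ (2\rho)^{d-1}|Y|\Big(\int_\R\psi(aD_r(s)b)k(s)\,ds+O(\delta)\Big). \]
Since $|Y|=2^d\rho$, Lemma~\ref{lem:kernels} bounds the integral in parentheses
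by a constant times
$\rho^{\frac{d+1}2+\frac dq-d}+\delta=\delta^{2d\theta-1}+\delta$.
\end{proof}

In particular, $L_p(\LL\SL_{2d-1}(\Z))$ fails the OAP when
$|\frac1p-\frac12|>\frac1{4d-4}$. For $d\geq3$, this answers the second part of
\cite[Question 1.1]{dlS} in the negative.

\end{document}
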